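# The exact Lyapunov exponent of the stochastic Hayes equation, and the extinction threshold of the Mackey–Glass and Nicholson models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the top almost sure Lyapunov exponent of $dX=[\alpha X(t)+\beta X(t-\tau)]\,dt+\sigma X(t)\,dW$, valid for all real $\alpha,\beta$ and all $\sigma,\tau>0$. This determines the almost sure stability region exactly. It also gives an explicit extinction threshold for the stochastic Mackey–Glass and Nicholson equations. We prove extinction at the threshold. Above it, we prove that the non-trivial invariant measure is unique and exponentially mixing.

## 1. Introduction

Let $W$ be a standard Brownian motion, $\sigma,\tau>0$ and $\mathcal C=C([-\tau,0])$. Write $X_t(\theta)=X(t+\theta)$ for the segment at time $t$. We study the Itô equation

$$dX(t)=[\alpha X(t)+\beta X(t-\tau)]\,dt+\sigma X(t)\,dW(t).\tag{1}$$

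Let $T_t:X_0\mapsto X_t$ be its random solution operator. The top Lyapunov exponent is the almost sure limit

$$\Lambda=\lim_{t\to\infty}t^{-1}\log\|T_t\|.$$

Equation (1) is the linearisation at zero of the population model

$$dX(t)=[-\gamma X(t)+f(X(t-\tau))]\,dt+g(X_t)X(t)\,dW(t),\tag{2}$$

with $\alpha=-\gamma$, $\beta=f'(0)$ and $\sigma=g(0)$. The standard examples are the Mackey–Glass equation, $f(x)=\beta x/(1+x^p)$ with $p\ge1$, and Nicholson's equation, $f(x)=\beta xe^{-x}$.

### Previous results

Without noise, the stability region of (1) was found by Hayes [4]. With noise, mean-square stability has been characterised by Appleby, Mao and Riedle [5]. For almost sure growth, Mohammed and Scheutzow [6] studied the Lyapunov spectrum and gave upper estimates for the top exponent. Appleby and Mao [7] proved stabilisation by noise for small delays. To my knowledge, neither $\Lambda$ nor the region $\{\Lambda<0\}$ has been determined when $\beta\ne0$.

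For (2), van den Bosch, van Gaans and Verduyn Lunel [2, Theorem 1.1] proved that a non-trivial invariant measure exists if some solution is bounded away from zero in probability. They conjectured that this happens for $\beta>\gamma$ and small noise. They also left uniqueness of the measure as an open problem.

The best result I know of is due to van den Bosch and Stavroulakis [3], who take $g\equiv\sigma$. They prove persistence in probability when $\beta>\gamma+\sigma^2/2$, and more generally when the linear comparison equation has a positive exponent. If $f(x)\le\beta x$, they obtain a threshold $\beta_c\le\gamma+\sigma^2/2$, with persistence above it and extinction below it. Their threshold is defined implicitly by $\Lambda=0$ and is investigated numerically.

### New results

Put $\mu=\alpha-\sigma^2/2$. For $b>0$ define

$$\rho_b(u)=\exp\Big(-\frac{(u-\mu\tau)^2}{2\sigma^2\tau}-\frac b{\sigma^2}e^{-u}\Big),\qquad u\in\mathbb R.$$

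Trivially $\Lambda=\mu$ when $\beta=0$.

**Theorem 1.** *Let $\alpha\in\mathbb R$ and $\sigma,\tau>0$. If $\beta>0$, then*

$$\Lambda=\frac1\tau\,\frac{\int_{\mathbb R}u\,\rho_\beta(u)\,du}{\int_{\mathbb R}\rho_\beta(u)\,du}.\tag{3}$$

*If $\beta<0$, then*

$$\Lambda=\frac1\tau\operatorname{Re}\frac{\int_{\mathbb R}u\,\rho_{|\beta|}(u)\,e^{-i\pi u/(\sigma^2\tau)}\,du}{\int_{\mathbb R}\rho_{|\beta|}(u)\,e^{-i\pi u/(\sigma^2\tau)}\,du},\tag{4}$$

*and the denominator never vanishes.*

By the Banach–Steinhaus theorem, for almost every noise path some solution has upper growth rate exactly $\Lambda$. So, almost surely, all solutions of (1) decay exponentially if and only if the number (3) or (4) is negative.

**Corollary 2.**

(a) *Fix $\alpha$, $\tau$ and $\beta\neq0$, and let $\gamma_E$ be Euler's constant. Then*

$$\tau\Lambda=\log(4|\beta|/\sigma^2)+\gamma_E+o(1)\qquad(\sigma\to\infty).$$

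(b) *Let $\alpha=-\gamma<0$ and $a=\gamma+\sigma^2/2$. For $\beta>0$, $\Lambda$ has the sign of $\beta-\beta_c$, where $\beta_c$ is the unique positive zero of*

$$N(\tau,b)=\int_0^\infty u\,\exp\Big(-\frac{u^2}{2\sigma^2\tau}-\frac{b\cosh u}{\sigma^2}\Big)\sinh\Big(\frac{b\sinh u-au}{\sigma^2}\Big)\,du$$

*as a function of $b$. The threshold $\beta_c$ is strictly decreasing in $\tau$, with*

$$\lim_{\tau\to0}\beta_c=\gamma+\frac{\sigma^2}2,\qquad \lim_{\tau\to\infty}\beta_c=\sigma^2\exp\Big[\frac{\Gamma'}{\Gamma}\Big(\frac\gamma{\sigma^2}+\frac12\Big)\Big].$$

In particular, the explicit condition of [3] is not sharp for any positive delay.

Let $\mathcal C_+=\{\varphi\in\mathcal C:\varphi\ge0,\ \varphi(0)>0\}$.

**Theorem 3.** *Let $\gamma>0$. Let $f:[0,\infty)\to[0,\infty)$ be bounded and locally Lipschitz, with $f(0)=0$ and $f'(0)=\beta>0$. Let $g:\mathcal C\to\mathbb R$ be bounded and locally Lipschitz, with $g(0)=\sigma>0$. Let $X$ solve (2) with $X_0=\varphi\in\mathcal C_+$. The following hold with positive constants independent of $\varphi$ and $t$.*

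(a) *If $\beta>\beta_c$, there are $\kappa,c,C$ such that*

$$\mathbb E X(t)^{-\kappa}\le C\big(e^{-ct}\varphi(0)^{-\kappa}+1\big).$$

*In particular, $X$ is bounded away from zero in probability.*

(b) *If $\beta>\beta_c$ and $g\equiv\sigma$, there is exactly one invariant probability measure $\Pi$ on $\mathcal C_+$, and*

$$\|\operatorname{Law}(X_t)-\Pi\|_{TV}\le C'e^{-c't}\big(1+\varphi(0)+\varphi(0)^{-\kappa}\big).$$

(c) *If $\beta\le\beta_c$, $g\equiv\sigma$ and $f(x)\le\beta x$ for all $x$, then $\mathbb EX(t)\to0$.*

Part (a) extends the persistence theorem of [3] to the path-dependent noise of [2]. Part (b) settles the uniqueness problem of [2] for constant noise intensity. Part (c) includes the critical case.

### Method

The starting point is the treatment of the stochastic Wright equation in [1]. That paper passes to logarithmic coordinates and finds an invariant measure there. It controls solutions by going back to their last crossing of a level and estimating a reverse-time supremum.

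For (1) with $\beta>0$, the logarithm of a solution is not stationary, but its increments can be made so. We find their invariant measure exactly, through a time-reversal symmetry (Section 3). For $\beta<0$ solutions change sign, so we take the logarithm for complex $\beta$ and pass to the boundary (Section 4). The last-crossing argument of [1] proves Theorem 3(a).

## 2. Preliminaries

The process $X(\tau\,\cdot)$ solves (1) with parameters $(\alpha\tau,\beta\tau,\sigma\sqrt\tau)$ and delay $1$. This rescaling multiplies $\Lambda$ by $\tau$ and leaves the integrals in (3) and (4) unchanged. **Except in Section 5, we take $\tau=1$.**

Take $W$ two-sided and put $B(t)=\mu t+\sigma W(t)$. Equation (1) is equivalent to the pathwise equation

$$X(t)=e^{B(t)-B(s)}X(s)+\beta\int_s^te^{B(t)-B(v)}X(v-1)\,dv,\qquad 0\le s\le t.\tag{5}$$

This makes sense for complex $\beta$ and bounded Borel complex histories $\varphi$. Denote the solution by $X^{\varphi,\beta}$. Induction over unit intervals gives three facts:

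- $X^{\varphi,\beta}(t)$ and $T_t$ are polynomials in $\beta$.
- $|X^{\varphi,\beta}|\le X^{|\varphi|,b}$ whenever $|\beta|\le b$.
- For $\beta\ge0$, solutions are monotone in $\varphi$, and they lie above subsolutions and below supersolutions of (5).

We let $T_t$ act on complex continuous functions. For real $\beta$ this changes $\|T_t\|$ by at most a factor $2$.

Write $\operatorname{osc}_I$ for the oscillation on an interval $I$. The solution operator between any two times in $[n,n+1]$ has norm at most $(1+|\beta|)\exp(\operatorname{osc}_{[n,n+1]}B)$. By Kingman's subadditive ergodic theorem, $\Lambda(\beta)\in[-\infty,\infty)$ therefore exists for each $\beta\in\mathbb C$, and

$$\Lambda(\beta)=\lim_n\frac1n\mathbb E\log\|T_n\|\le\log(1+|\beta|)+\mathbb E\operatorname{osc}_{[0,1]}B.\tag{6}$$

Now let $\beta>0$, $\varphi\ge0$ and $\varphi(0)>0$. By positivity, $\|T_t\|=\|T_t\mathbf 1\|$. The segment $X_1$ is continuous and strictly positive, so it lies between two positive multiples of $T_1\mathbf 1$. Also, (5) gives

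$$\|X_t\|\exp(-\operatorname{osc}_{[t-1,t]}B)\le X(t)\le\|X_t\|,\qquad t\ge1.$$

Hence, almost surely and simultaneously for all such $\varphi$,

$$t^{-1}\log X^{\varphi,\beta}(t)\to\Lambda(\beta).\tag{7}$$

## 3. Positive feedback: an exact invariant measure

Let $\beta>0$ and let the history be strictly positive. Then $y=\log X$ is defined for all times and solves

$$dy(t)=[\mu+\sigma^2H'(u(t))]\,dt+\sigma\,dW(t),\tag{8}$$

where

$$u(t)=y(t)-y(t-1),\qquad H(u)=-\frac{\beta}{\sigma^2}e^{-u}.$$

Define the *shape* at time $t$ by $\xi_t(\theta)=y(t-1+\theta)-y(t-1)$ for $\theta\in[0,1]$. Then $u(t)=\xi_t(1)$. Equation (8) is unchanged by adding a constant to $y$, so $(\xi_t)$ is a Markov process.

Let $\nu$ be the probability measure with density $Z^{-1}e^{H(\xi(1))}$ with respect to the law of $B|_{[0,1]}$, where $Z$ is the normalising constant.

**Proposition 4.** *The measure $\nu$ is invariant for $(\xi_t)$.*

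This was suggested by the Brownian analogue of Burke's theorem due to O'Connell and Yor [8]. A time symmetry for certain finite-state delay models appears in [9].

*Proof.* Let $y(-1)=0$, and let $\xi_0\sim\nu$ be independent of $W$. It suffices to show that $\xi_t\sim\nu$ for $t\in(0,1]$.

Let $P$ be the law of $y|_{[-1,t]}$. Let $Q$ be the law on $[-1,t]$ of a Brownian motion started at $0$, with drift $\mu$ and variance parameter $\sigma^2$. Girsanov's theorem gives

$$\frac{dP}{dQ}(y)=\frac1Z\exp\Big(H(u(0))+I(y)-\int_0^t\Big[\mu H'(u(s))+\frac{\sigma^2}2H'(u(s))^2\Big]ds\Big),\tag{9}$$

where $I(y)=\int_0^tH'(u(s))\,dy(s)$ is an Itô integral. To justify (9), stop when $|u|$ first reaches or exceeds $k$, and let $k\to\infty$. Under both laws $u$ is continuous on $[0,t]$, so these stopping times eventually exceed $t$.

Define the reversed path by $\tilde y(s)=y(t)-y(t-1-s)$ for $s\in[-1,t]$. The map $y\mapsto\tilde y$ preserves $Q$, and $\tilde u(s)=u(t-s)$. So the Lebesgue integral in (9) is unchanged by reversal. We claim that

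$$I(y)-I(\tilde y)=H(u(t))-H(u(0))\qquad Q\text{-a.s.}\tag{10}$$

Put $s_k=kt2^{-n}$, $u_k=u(s_k)$ and

$$p_k=y(s_{k+1})-y(s_k),\qquad r_k=y(s_{k+1}-1)-y(s_k-1).$$

Then $u_{k+1}-u_k=p_k-r_k$. Left-endpoint Riemann sums for the two Itô integrals give, in $Q$-probability,

$$I(y)=\lim_n\sum_kH'(u_k)\,p_k,\qquad I(\tilde y)=\lim_n\sum_kH'(u_{k+1})\,r_k.$$

By Taylor's formula, with a constant depending on the path,

$$\begin{aligned}H'(u_k)p_k-H'(u_{k+1})r_k&=\frac{H'(u_k)+H'(u_{k+1})}2(p_k-r_k)-\frac{H'(u_{k+1})-H'(u_k)}2(p_k+r_k)\\&=H(u_{k+1})-H(u_k)-\tfrac12H''(u_k)(p_k^2-r_k^2)+O(|p_k|^3+|r_k|^3).\end{aligned}$$

The sum of the error terms tends to zero almost surely. By Lévy's theorem on quadratic variation, both $\sum p_k^2\delta_{s_k}$ and $\sum r_k^2\delta_{s_k}$ converge weakly to $\sigma^2ds$, almost surely. Since $H''(u(\cdot))$ is continuous, it follows that $\sum H''(u_k)(p_k^2-r_k^2)\to0$. The remaining terms telescope, which proves (10).

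By (10), $H(u(0))+I(y)=H(\tilde u(0))+I(\tilde y)$. Thus the density (9) is invariant under reversal, and so is $P$.

Let $(R\xi)(\theta)=\xi(1)-\xi(1-\theta)$. The initial shape of $\tilde y$ is $R\xi_t$, so $R\xi_t\sim\nu$. The involution $R$ preserves both the law of $B|_{[0,1]}$ and the endpoint $\xi(1)$, so it preserves $\nu$. Hence $\xi_t\sim\nu$. ∎

*Proof of (3).* Start from $\xi_0\sim\nu$. The sequence $u(1),u(2),\dots$ is stationary, and its marginal density is proportional to $\rho_\beta$. By Birkhoff's theorem,

$$\frac{y(n)-y(0)}n=\frac1n\sum_{k=1}^nu(k)$$

converges almost surely and in $L^1$. By (7) the limit is the constant $\Lambda(\beta)$. Therefore $\Lambda(\beta)=\mathbb Eu(1)$, which is (3). ∎

## 4. Negative feedback

Let $D=\mathbb C\setminus(-\infty,0]$. We show that $\Lambda$ is harmonic on $D$, and then pass to the cut.

### Step 1. Solutions have no zeros for $\beta\in D$

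The next lemma is a continuous-time analogue of the Heilmann–Lieb theorem [10].

**Lemma 5.** *If $\varphi$ is continuous and strictly positive and $\beta\in D$, then $X^{\varphi,\beta}(t)\ne0$ for all $t\ge0$.*

*Proof.* The case $\beta>0$ is clear. By conjugation, we may assume $\beta=|\beta|e^{i\psi}$ with $0<\psi<\pi$. The function $z=e^{-B}X$ is positive on $[-1,0]$, and

$$z'(t)=\beta q(t)z(t-1)\quad(t>0),\qquad q(t)=e^{B(t-1)-B(t)}>0.$$

We prove the following by induction on $n\ge0$: $z$ has no zero on $[-1,n]$, its continuous argument $\vartheta$ is nondecreasing there, and $\vartheta(n)-\vartheta(n-1)\le\psi$. For $n=0$ take $\vartheta=0$.

Assume the claim for $n$, and let $t\in[n,n+1]$. Then

$$z(t)=z(n)+\int_n^t\beta q(s)z(s-1)\,ds.$$

The integrand has argument $\psi+\vartheta(s-1)$. By the induction hypothesis, this argument and that of $z(n)$ both lie in

$$J_t=[\vartheta(n),\ \psi+\vartheta(t-1)]\subset[\vartheta(n),\ \vartheta(n)+\psi].$$

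A closed sector of opening less than $\pi$ is a convex cone containing no line. Since $z(n)\ne0$, it follows that $z(t)\ne0$ and that $z(t)$ lies in the sector given by $J_t$. By continuity, $\vartheta(t)\in J_t$.

Consequently $0\le\vartheta(t)-\vartheta(t-1)\le\psi$, and

$$\vartheta'(t)=\operatorname{Im}\frac{z'(t)}{z(t)}=|\beta|\,q(t)\,\frac{|z(t-1)|}{|z(t)|}\,\sin\big(\psi-\vartheta(t)+\vartheta(t-1)\big)\ge0.$$

This proves the claim for $n+1$. ∎

### Step 2. The exponent on $D$

**Lemma 6.** *There is a holomorphic function $F$ on $D$ such that $\Lambda=\operatorname{Re}F$ on $D$ and $F(b)=\Lambda(b)$ for all rational $b>0$.*

*Proof.* Work on the almost sure event on which (7) holds for every rational $b>0$. Fix a continuous $\varphi>0$. The domain $D$ is simply connected, so Lemma 5 gives a holomorphic branch

$$F_t(\beta)=t^{-1}\log X^{\varphi,\beta}(t)$$

that is real on $(0,\infty)$.

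Fix a rational $b>0$. On the domain $D\cap\{|\beta|<b\}$ we have $\operatorname{Re}F_t\le F_t(b)\le\Lambda(b)+1$ for large $t$. So the functions $(\Lambda(b)+2-F_t)^{-1}$ are bounded by $1$ there. They converge to nonzero limits at the rationals in $(0,b)$. By the theorems of Vitali and Hurwitz, they converge locally uniformly to a function without zeros.

Since $b$ is arbitrary, $F_t$ converges locally uniformly on $D$ to a holomorphic function $F$. Its values at the positive rationals are those of $\Lambda$. Hence $F$ depends neither on $\varphi$ nor on the noise path.

It follows that $n^{-1}\log\|T_n\varphi\|\to\operatorname{Re}F(\beta)$ for every continuous $\varphi>0$ and every $\beta\in D$, on a single almost sure event. This gives $\Lambda\ge\operatorname{Re}F$.

Strictly positive functions span the space of complex continuous functions. So for each $\varepsilon>0$ the operators $e^{-n(\operatorname{Re}F(\beta)+\varepsilon)}T_n$ are pointwise bounded. By Banach–Steinhaus they are bounded in norm. This gives $\Lambda\le\operatorname{Re}F$. ∎

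Define an entire function $G$ and a meromorphic function $M$ by

$$G(\zeta)=\int_{\mathbb R}\exp\Big(-\frac{(w+\zeta-\mu)^2}{2\sigma^2}-\frac{e^{-w}}{\sigma^2}\Big)dw,\qquad M=\mu-\sigma^2\frac{G'}G.$$

For $\zeta=\log b+i\psi$, the substitution $u=w+\log b$ gives

$$G(\zeta)=e^{(\psi^2+2i\psi\mu)/(2\sigma^2)}\int\rho_b(u)e^{-i\psi u/\sigma^2}du,\qquad M(\zeta)=i\psi+\frac{\int u\rho_b(u)e^{-i\psi u/\sigma^2}du}{\int\rho_b(u)e^{-i\psi u/\sigma^2}du}.\tag{11}$$

By (3), $M(\log b)=F(b)$ for rational $b>0$. The identity theorem gives $M(\zeta)=F(e^\zeta)$ on the strip $|\operatorname{Im}\zeta|<\pi$. Therefore

$$\Lambda(e^\zeta)=\operatorname{Re}M(\zeta),\qquad|\operatorname{Im}\zeta|<\pi.\tag{12}$$

### Step 3. Passing to the cut

Suppose $G$ has a zero of order $m\ge1$ at a point $\zeta_0$ with $\operatorname{Im}\zeta_0=\pi$. Then

$$\operatorname{Re}M\big(\zeta_0-\varepsilon(1+i)\big)=\frac{m\sigma^2}{2\varepsilon}+O(1)\to+\infty\qquad(\varepsilon\downarrow0).$$

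This contradicts (6) and (12). So $G$ has no such zero, and by (11) the denominator in (4) never vanishes.

Since $M(\bar\zeta)=\overline{M(\zeta)}$, the function $\operatorname{Re}M(\log\beta)$ has the same limit from both sides of the negative axis. It therefore extends from $D$ to a continuous function $h$ on $\mathbb C\setminus\{0\}$. By (11), $h(\beta)$ is the right side of (4) when $\beta<0$. It remains to show that $\Lambda=h$ on the negative axis.

We use subharmonicity, following Craig and Simon [11]. Since $T_n$ is an operator-valued polynomial in $\beta$, the function $\log\|T_n\|$ is subharmonic in $\beta$. Locally in $\beta$ it has an integrable upper bound. By the theorems of Fatou and Fubini,

$$\ell_n(\beta)=n^{-1}\mathbb E\log\|T_n\|$$

is upper semicontinuous and satisfies the sub-mean inequality. By subadditivity, $\ell_{2^k}$ decreases to $\Lambda$. So $\Lambda$ has both properties too.

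Let $\beta_0<0$. Since $\Lambda=h$ on $D$, upper semicontinuity gives $\Lambda(\beta_0)\ge h(\beta_0)$. The cut has zero area, so the sub-mean inequality on small discs gives $\Lambda(\beta_0)\le h(\beta_0)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 2

In this section $\tau>0$ is arbitrary.

**(a)** Let $\psi=0$ if $\beta>0$ and $\psi=\pi$ if $\beta<0$. Put $\ell=\log(|\beta|/\sigma^2)$ and $u=w+\ell$. Up to a constant factor, the weight in (3) or (4) becomes

$$\exp\Big(-\frac{w^2}{2\sigma^2\tau}-\big(\tfrac12+\varepsilon_\sigma\big)w-e^{-w}\Big),\qquad\varepsilon_\sigma=\frac{\ell-\alpha\tau+i\psi}{\sigma^2\tau}\to0.$$

By dominated convergence,

$$\tau\Lambda-\ell\to\frac{\int we^{-w/2-e^{-w}}dw}{\int e^{-w/2-e^{-w}}dw}=-\frac{\Gamma'(1/2)}{\Gamma(1/2)}=\gamma_E+\log4.$$

**(b)** Differentiating (3) gives

$$\Lambda'(b)=-\frac{\operatorname{Cov}(u,e^{-u})}{\sigma^2\tau}>0,$$

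where $u$ has density proportional to $\rho_b$. Also $\Lambda(0+)=\mu=-a<0$.

The weight $\rho_b(u)$ is proportional to $\exp\big(-u^2/(2\sigma^2\tau)-(au+be^{-u})/\sigma^2\big)$. Pairing $u$ with $-u$ shows that $\Lambda(b)$ has the sign of $N(\tau,b)$. Since $\sinh u>u$ for $u>0$, we have $N(\tau,a)>0$. So there is a unique zero $\beta_c$, and $0<\beta_c<a$.

For $0<b<a$, the integrand of $N$ is negative on an interval $(0,u_0)$ and positive on $(u_0,\infty)$, where $u_0$ does not depend on $\tau$. Replacing $\tau$ by $\tau'>\tau$ multiplies the integrand by a positive, strictly increasing function of $u$. So $N(\tau,b)=0$ implies $N(\tau',b)>0$. Hence $\beta_c$ is strictly decreasing in $\tau$.

As $\tau\to0$, the negative part of the integral is at least $c\,e^{-u_0^2/(8\sigma^2\tau)}$ in absolute value. The positive part is at most $Ce^{-u_0^2/(2\sigma^2\tau)}$. Thus for each $b<a$ we have $N(\tau,b)<0$ for small $\tau$, and so $\beta_c\to a$.

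As $\tau\to\infty$,

$$2N(\tau,b)\to\int_{\mathbb R}ue^{-(au+be^{-u})/\sigma^2}du.$$

The substitution $x=b\sigma^{-2}e^{-u}$ shows that this integral has the sign of $\log(b/\sigma^2)-(\Gamma'/\Gamma)(a/\sigma^2)$. This gives the second limit. ∎

## 6. Proof of Theorem 3

Again $\tau=1$, and now $\mu=-\gamma-\sigma^2/2$. Extend $f$ by zero to the negative axis. The coefficients of (2) are locally Lipschitz with linear growth, so there is a unique global solution. Put

$$A(t)=-\int_0^t\big(\gamma+\tfrac12g(X_v)^2\big)dv+\int_0^tg(X_v)\,dW(v).$$

Almost surely, for all $0\le s\le t$,

$$X(t)=e^{A(t)-A(s)}X(s)+\int_s^te^{A(t)-A(v)}f(X(v-1))\,dv.\tag{13}$$

In particular, $X_t\in\mathcal C_+$ for all $t\geq0$.

### (a) Persistence

Fix $b\in(\beta_c,\beta)$. For a continuous path $U$ and $s\le t$, define

$$\Phi_U(t,s)=e^{U(t)-U(s)}\sum_{k\ge0}b^k\int\prod_{j=1}^ke^{U(v_j-1)-U(v_j)}\,dv_1\cdots dv_k.$$

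The integral runs over $v_1<\dots<v_k$ such that the intervals $(v_j-1,v_j)$ are disjoint and contained in $[s,t]$. The term $k=0$ is $1$, and only terms with $k\le t-s$ contribute.

Iterating (5) shows that $\Phi_U(\cdot,s)$ solves (5) with $(B,\beta)$ replaced by $(U,b)$, with value $1$ at time $s$ and zero history. For $s\le v\le t$, the series gives

$$\Phi_U(t,s)\ge e^{U(t)-U(s)},\qquad\Phi_U(t,s)\ge\Phi_U(t,v)\,\Phi_U(v,s),\tag{14}$$

$$|\log\Phi_U(t,s)-\log\Phi_{\tilde U}(t,s)|\le(t-s+1)\operatorname{osc}_{[s,t]}(U-\tilde U).\tag{15}$$

For the second inequality in (14), keep only the configurations in which no interval contains $v$.

We also use the exponential martingale inequality in the following form. If an Itô process $U$ has drift and diffusion coefficients bounded in absolute value by $\varepsilon>0$, then

$$\mathbb P\big(\operatorname{osc}_{[s,s+L]}U\ge\varepsilon(L+2x)\mid\mathcal F_s\big)\le2e^{-x^2/(2L)},\qquad x\geq 0.\tag{16}$$

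*A block estimate.* By (7), $t^{-1}\log\Phi_B(t,0)\to\Lambda(b)>0$. Fatou's lemma, applied to $t^{-1}(\log\Phi_B(t,0)-B(t))\ge0$, gives an $L\ge1$ with $\mathbb E\log\Phi_B(L,0)>0$. By (15) with $\tilde U=0$, this logarithm has all exponential moments. Differentiating its moment generating function at zero gives a $\kappa>0$ with $\mathbb E\Phi_B(L,0)^{-2\kappa}<1$. Small negative moments of the fundamental solution are used in the same way in [3].

For $\eta>0$, define $\hat A$ like $A$, with $g(X_v)$ replaced by its nearest point in $[\sigma-\eta,\sigma+\eta]$. The coefficients of $\hat A-B$ are $O(\eta)$. By (15) and Cauchy–Schwarz,

$$\mathbb E\big[\Phi_{\hat A}(s+L,s)^{-\kappa}\mid\mathcal F_s\big]^2\le\mathbb E\Phi_B(L,0)^{-2\kappa}\cdot\mathbb E\big[e^{2\kappa(L+1)\operatorname{osc}_{[s,s+L]}(\hat A-B)}\mid\mathcal F_s\big].$$

By (16), the last factor tends to $1$ uniformly as $\eta\to0$. So we can fix $\eta>0$ and $q\in(0,1)$ such that, for every deterministic $s\ge0$,

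$$\mathbb E\big[\Phi_{\hat A}(s+L,s)^{-\kappa}\mid\mathcal F_s\big]\le q.\tag{17}$$

Choose $\delta>0$ such that $f(x)\ge bx$ on $[0,\delta]$ and $|g(\chi)-\sigma|\le\eta$ whenever $\|\chi\|\le\delta$.

*The last crossing.* Fix $t$, and let

$$S=\sup\{s\in[0,t]:X(s)\ge\delta\},$$

with $S=0$ if the set is empty. Either $X(S)\ge\delta$, or $S=0$ and $X(S)=\varphi(0)$. On $(S,t]$ we have $X<\delta$. Using $f\ge0$ during the first unit of time after $S$, and $f(x)\ge bx$ afterwards, pathwise comparison in (13) gives

$$X(t)\ge X(S)\,\Phi_A(t,S).\tag{18}$$

On $[S+1,t]$ the coefficients of $A$ and $\hat A$ agree. Almost surely, a continuous local martingale is constant on every interval where its quadratic variation is constant. Hence $A-\hat A$ is constant on $[S+1,t]$.

The time $S$ is not a stopping time. As in [1], we therefore sum over its possible positions, counted backwards from $t$. For integers $0\le j\le t/L$, put $t_j=t-jL$ and

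$$R_j=\exp\big(-\operatorname{osc}_{[(t_j-2L)^+,\,t_j]}A\big)\prod_{i=1}^j\Phi_{\hat A}(t_{i-1},t_i).$$

Successive conditioning with (17), followed by (16), gives $\mathbb ER_j^{-\kappa}\le Kq^j$. The constant $K$ does not depend on $j$, $t$ or $\varphi$.

Take $j=(\lfloor(t-S)/L\rfloor-1)^+$. Then $0\le t_j-S<2L$, and $t_j\ge S+1$ unless $j=0$. So (14) gives $\Phi_A(t,S)\ge R_j$. With $j_0=(\lfloor t/L\rfloor-1)^+$, (18) now yields

$$X(t)^{-\kappa}\le\varphi(0)^{-\kappa}R_{j_0}^{-\kappa}+\delta^{-\kappa}\sum_{0\le j\le t/L}R_j^{-\kappa}.$$

Taking expectations proves (a).

### (b) Uniqueness and mixing

We use Harris' theorem in the following form [12, Theorem 1.5]. Let $(P_t)$ be a Markov semigroup on a Polish space, and let $V\ge0$ satisfy $P_tV\le Ce^{-ct}V+C$ for all $t$. Suppose that for each sublevel set of $V$ there are $t,\varepsilon>0$ such that $|P_t(x,U)-P_t(x',U)|\le1-\varepsilon$ for all $x,x'$ in that set and all Borel sets $U$. Then there is a unique invariant probability measure $\Pi$, and

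$$\|P_t(x,\cdot)-\Pi\|_{TV}\le C'e^{-c't}(1+V(x)).$$

Now $A=B$. On the Polish space $\mathcal C_+$ take $V(\varphi)=\varphi(0)+\varphi(0)^{-\kappa}$. Put $m=\sup f$. By (13), $\mathbb EX(t)\le e^{-\gamma t}\varphi(0)+m/\gamma$. Together with (a), this gives the inequality for $P_tV$.

On a sublevel set of $V$, the number $x=\log\varphi(0)$ satisfies $|x|\le r$ for some $r$. Let $P^\varphi$ be the law of $y=\log X$ on $[0,2]$, and let $Q^x$ be the law of $x+B$ on $[0,2]$. The drift of $y$ differs from $\mu$ by $e^{-y(t)}f(X(t-1))\in[0,me^{-y(t)}]$. By Girsanov's theorem, localised as for (9), the two laws are equivalent, and their relative entropy satisfies

$$\operatorname{Ent}(Q^x\mid P^\varphi)\le\frac{m^2}{2\sigma^2}\int_0^2\mathbb Ee^{2r-2B(t)}\,dt=:K_r<\infty.$$

Let $U$ be an event depending only on $y|_{[1,2]}$, with $Q^0(U)\ge1/2$. On such events, $dQ^0/dQ^x$ is the Gaussian likelihood ratio of $y(1)$, whose second moment is $e^{x^2/\sigma^2}$. Cauchy–Schwarz gives $Q^x(U)\ge\frac14e^{-r^2/\sigma^2}$. The entropy inequality

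$$Q^x(U)\log\frac1{P^\varphi(U)}\le\operatorname{Ent}(Q^x\mid P^\varphi)+\log2$$

then gives $P^\varphi(U)\ge\varepsilon_r$, where $\varepsilon_r>0$ does not depend on $U$ or $\varphi$.

Every event, or else its complement, has $Q^0$-probability at least $1/2$. Hence $|P^\varphi(U)-P^{\varphi'}(U)|\le1-\varepsilon_r$ for all events $U$ determined by $X_2$ and all $\varphi,\varphi'$ in the sublevel set. Harris' theorem proves (b).

### (c) Extinction, including the critical case

Put $\bar f(x)=\min(\beta x,m)$. This function is nondecreasing and $\beta$-Lipschitz, and $f\le\bar f$. For $t\in\mathbb R$ define

$$Y^0(t)=m\int_{-\infty}^te^{B(t)-B(v)}dv,\qquad Y^{k+1}(t)=\int_{-\infty}^te^{B(t)-B(v)}\bar f(Y^k(v-1))\,dv.$$

Then $\mathbb EY^0(t)=m/\gamma$, and $Y^k$ decreases to a limit $Y$. Each of these processes is stationary, and its value at time $t$ is a fixed function of the increments of $B$ before $t$. By dominated convergence, $Y$ is a continuous solution of (13) on $\mathbb R$, with $A=B$ and $\bar f$ in place of $f$.

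*We claim that $Y\equiv0$.* The events $\{Y(t)>0\}$ increase with $t$ and have equal probability, so they agree up to null sets. By ergodicity of the Brownian shift, either $Y\equiv0$ almost surely, or $Y>0$ everywhere almost surely. Suppose the second case holds.

Let $Z^n$ solve the linear equation (5) from time $2n$, with history $Y_{2n}$. By comparison, $Z^n\ge Y$. Subtracting the two equations then gives

$$Z^n(t)-Y(t)\ge\int_{2n}^te^{B(t)-B(v)}\big(\beta Y(v-1)-m\big)^+dv.$$

So the stationary ergodic sequence

$$d_n=\min_{t\in[2n+1,2n+2]}\frac{Z^n(t)}{Y(t)}$$

satisfies $d_n\ge1$, with strict inequality when $Y(2n)>m/\beta$. That event has positive probability, because $Y(0)\ge e^{B(0)-B(-1)}Y(-1)$ and the two factors are independent. Thus $\mathbb E\log d_0>0$.

By linearity and positivity, $T_{2n}Y_0\ge d_0\cdots d_{n-1}Y_{2n}$. Hence

$$\log\|T_{2n}\|+\log\|Y_0\|\ge\sum_{k<n}\log d_k+\log Y(2n).$$

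By stationarity, $n^{-1}\log Y(2n)\to0$ in probability. Dividing by $n$ and applying the ergodic theorem gives $2\Lambda(\beta)\ge\mathbb E\log d_0>0$. This contradicts $\beta\le\beta_c$. So $Y\equiv0$, and therefore $\mathbb EY^k(0)\downarrow0$.

Finally, put $e_k(t)=\mathbb E(X(t)-Y^k(t))^+$, which is bounded on $[-1,\infty)$. The variable $e^{B(t)-B(v)}$ is independent of the increments of $B$ before $v$ and has mean $e^{-\gamma(t-v)}$. So for $t\ge0$, (13) gives

$$e_0(t)\le\varphi(0)e^{-\gamma t},\qquad e_{k+1}(t)\le\varphi(0)e^{-\gamma t}+\beta\int_0^te^{-\gamma(t-v)}e_k(v-1)\,dv.$$

By induction, $e_k(t)\to0$ as $t\to\infty$ for every $k$. Therefore $\limsup_{t\to\infty}\mathbb EX(t)\le\mathbb EY^k(0)$ for every $k$. Letting $k\to\infty$ proves (c). ∎
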